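\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\ah}{\widehat{a}}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\ub}{\bar{u}}

\title{The exact order and the leading term\\ of the bias of isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pointwise bias of isotonic regression for a strictly increasing mean. Dai, Song, Barber and Raskutti showed that, for a mean of H\"older smoothness $\beta\in[1,2]$ and subexponential noise, the worst-case bias is $n^{-\beta/3}$ up to powers of $\log n$. We remove all logarithms from their upper and lower bounds, cover every index, and need only $\beta+1$ moments, which is optimal. For a smooth mean $f$ and noise level $\sigma$ we also find the leading term: the bias equals $-v\,n^{-2/3}\,[(\sigma^4/f')^{1/3}]'+o(n^{-2/3})$, where $v\approx0.6641$ is $2^{4/3}$ times the variance of Chernoff's distribution. The formula holds for skewed and for lattice noise, and for rescaled i.i.d.\ errors it needs only a finite variance.
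\end{abstract}

\section{Introduction}

Suppose that we observe $Y=\mu+Z\in\R^n$, where $\mu_1\le\dots\le\mu_n$ and the noise $Z$ has independent entries with mean zero. Isotonic regression estimates $\mu$ by least squares under the order constraint,
\[\muh=\iso(Y),\qquad \iso(y)=\arg\min\{\|y-x\|_2^2:\ x_1\le\dots\le x_n\};\]
see \citet{barlow} for the classical theory. This paper is about its bias,
\[b_i=\E[\muh_i]-\mu_i .\]
Unlike the variance, the bias is not reduced by averaging independent fits, so it determines how much can be gained by divide-and-conquer methods \citep{bds}.

\subsection{Error and bias}

The error of $\muh$ is well understood. Let $W$ be a two-sided standard Brownian motion, and set
\begin{equation}\label{eq:V}
V=\arg\max_{s\in\R}\{W(s)-s^2/2\},\qquad v=\E[V^2].
\end{equation}
The variable $2^{-2/3}V$ has Chernoff's distribution, whose variance is $0.26356$ to five places \citep{gw}, so $v\approx 0.6641$. If $\mu_j=f(j/n)$ with $f'>0$ and the noise is i.i.d.\ with variance $\sigma^2$, then at an interior point the error is asymptotically distributed as $(\sigma^2f'/n)^{1/3}V$ \citep{brunk,wright}. Risk bounds of the same order were proved by \citet{zhang}, and \citet{hk} showed that, for subexponential noise, the distributional approximation has accuracy $n^{-1/3}$ up to logarithms.

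Since $V$ is symmetric, the bias is a second-order quantity. Following work of \citet{durot} on constant variance, \citet{bds} obtained the bound $n^{-7/15+o(1)}$ in a heteroscedastic model with random design. The best bounds that we know of are due to \citet{dai}. They assume a strictly increasing mean of H\"older smoothness $\beta$ and subexponential noise with Lipschitz standard deviations, and prove that, away from the endpoints,
\begin{equation}\label{eq:dai}
|b_i|\lesssim \Big(\frac{\log n}{n}\Big)^{\beta/3}\quad(1\le\beta<2),\qquad |b_i|\lesssim\frac{(\log n)^{10/3}}{n^{2/3}}\quad(\beta=2).
\end{equation}
They also construct means, depending on $n$, whose bias is at least of order $n^{-\beta/3}(\log n)^{-5\beta/3}$. This leaves open the exact worst-case order, as well as the size and sign of the bias for any fixed $f$.

\subsection{Contributions}

We answer both questions. First, the worst-case bias has order exactly $n^{-\beta/3}$. Our upper bound needs only $\beta+1$ moments and standard deviations that are H\"older with exponent $\beta-1$, and neither exponent can be lowered. Second, if the mean $f$ and the noise level $\sigma$ are smooth and the law of the noise varies continuously, then
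\begin{equation}\label{eq:main}
b_i=-\frac{v}{n^{2/3}}\cdot\frac{d}{dt}\left(\frac{\sigma(t)^4}{f'(t)}\right)^{1/3}\bigg|_{t=i/n}+o(n^{-2/3}).
\end{equation}

The logarithms in \eqref{eq:dai} come from a Gaussian coupling, a bound on breakpoint probabilities, and union bounds. We work instead with first passage probabilities, which we compare to their Brownian limits by a Taylor expansion along the random walk. This is the method of corrected diffusion approximations \citep{siegmund}, in the form used by \citet{keener} for curved boundaries; error bounds without logarithms for such probabilities go back to \citet{nagaev} and \citet{sakh}. Those papers treat i.i.d.\ steps, so we prove the estimates that we need directly. We never evaluate the correction terms. It is enough to show that they converge, because the limit can then be read off from the fact that isotonic regression preserves sums over its blocks.

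\section{Main results}

Our conditions on the mean are those of \citet{dai}. For some $0<L_0\le L_1$, $M\ge0$ and $\beta\in[1,2]$,
\begin{align}
L_0\,\frac{j-i}{n}\le\mu_j-\mu_i&\le L_1\,\frac{j-i}{n}&&\text{for all } i<j,\label{A1}\\
\Big|\mu_j-\frac{k-j}{k-i}\,\mu_i-\frac{j-i}{k-i}\,\mu_k\Big|&\le\frac M4\Big(\frac{k-i}{n}\Big)^{\beta}&&\text{for all } i<j<k.\label{A2}
\end{align}
For the noise we assume that, for some $p\in[2,3]$ and $\gamma\in[0,1]$, and with $\sigma_j^2=\Var(Z_j)$,
\begin{gather}
Z_1,\dots,Z_n\text{ are independent},\qquad \E Z_j=0,\qquad \E|Z_j|^p\le\lambda,\label{A3}\\
\sigma_j\ge\sigma_{\min}>0,\qquad|\sigma_j-\sigma_i|\le L_\sigma\big(|j-i|/n\big)^\gamma .\label{A4}
\end{gather}
Define the effective smoothness and the distance to the endpoints by
\[\beta_*=\min\{\beta,\ 1+\gamma,\ p-1\},\qquad d_i=\min\{i,\ n+1-i\}.\]
Throughout, $c,C,C'$ are positive constants that depend only on the parameters in \eqref{A1}--\eqref{A4} and may change from line to line.

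\subsection{An upper bound without logarithms}

\begin{theorem}\label{thm:upper}
Under \eqref{A1}--\eqref{A4}, for every $n$ and every $i\in\{1,\dots,n\}$,
\[|b_i|\le C\,n^{-\beta_*/3}+C\,d_i^{-1/2}\exp(-c\,d_i^3/n^2).\]
In particular, $|b_i|\le Cn^{-\beta_*/3}$ whenever $d_i\ge C'n^{2/3}(\log n)^{1/3}$.
\end{theorem}

The assumptions behind \eqref{eq:dai} imply ours with $p=3$ and $\gamma=1$. In that setting we therefore get $|b_i|\le Cn^{-\beta/3}$ for all $\beta\in[1,2]$, on an index range of the same form as theirs. The proof also gives a Berry--Esseen bound.

\begin{corollary}\label{cor:BE}
Under \eqref{A1}--\eqref{A4}, if $d_i\ge C'n^{2/3}(\log n)^{1/3}$ and $i<n$, then
\[\sup_{a\in\R}\bigg|\P\bigg\{\frac{\muh_i-\mu_i}{\{\sigma_i^2(\mu_{i+1}-\mu_i)\}^{1/3}}\le a\bigg\}-\P\{V\le a\}\bigg|\le C\,n^{-(\beta_*-1)/3}.\]
\end{corollary}

For $\beta_*=2$, this removes the logarithms from the bound of \citet{hk} in their canonical fixed-design case, and replaces i.i.d.\ subexponential errors by independent errors with three moments.

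\subsection{The leading term for smooth signals}

\begin{theorem}\label{thm:exact}
Let $\mu_j=f(j/n)$ and $\sigma_j=\sigma(j/n)$, where $f\in C^2[0,1]$, $\sigma\in C^1[0,1]$, $f'>0$ and $\sigma>0$. Let the $Z_j$ be independent with mean zero. Then
\[n^{2/3}\,b_i=\frac v3\left(\frac{\sigma^4}{f'}\right)^{1/3}\left(\frac{f''}{f'}-\frac{4\sigma'}{\sigma}\right)\bigg|_{t=i/n}+o(1)\]
in each of the following two cases.
\begin{itemize}
\item[(a)] $Z_j$ has law $P_{j/n}$, where $t\mapsto P_t$ is weakly continuous on $[0,1]$ and $t\mapsto\int|z|^3\,dP_t(z)$ is finite and continuous. The $o(1)$ is uniform over $d_i\ge C'n^{2/3}(\log n)^{1/3}$.
\item[(b)] $Z_j=\sigma_jw_j$, where the $w_j$ are i.i.d.\ from a fixed law with variance one. The $o(1)$ is uniform over $d_i\ge c'n$, for any fixed $c'>0$.
\end{itemize}
\end{theorem}

This is \eqref{eq:main} with the derivative written out. Convexity of $f$ pushes the estimate up and an increasing noise level pushes it down. The two effects cancel on an interval exactly when $f'$ is proportional to $\sigma^4$ there. The skewness of the noise does not appear, and there is no nonlattice condition. For instance, (a) covers $Y_j\sim\mathrm{Bernoulli}(f(j/n))$ with $0<f<1$ and $\sigma^2=f(1-f)$.

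\subsection{Matching lower bounds}

Each of the three exponents in $\beta_*$ is needed. Below, $G$ denotes a standard Gaussian variable.

\begin{theorem}\label{thm:lower}
Fix the parameters in \eqref{A1}--\eqref{A4}, with $L_1>L_0$, $M>0$, $L_\sigma>0$ and $\lambda>\E|\sigma_{\min}G|^p$. For every $n\ge C$ there is a model satisfying \eqref{A1}--\eqref{A4} in which
\[|b_i|\ge c\,n^{-\beta_*/3}\quad\text{for at least $cn$ indices $i$}.\]
The model can be chosen to have
\begin{itemize}
\item[(i)] i.i.d.\ Gaussian noise, if $\beta_*=\beta$;
\item[(ii)] a linear mean and Gaussian noise, if $\beta_*=1+\gamma$;
\item[(iii)] a linear mean and symmetric noise of constant variance, if $\beta_*=p-1$.
\end{itemize}
\end{theorem}

Case (iii) with $p=3$ also shows that bounded third moments alone would not suffice in Theorem~\ref{thm:exact}(a). Finally, the endpoint term in Theorem~\ref{thm:upper} has the right form.

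\begin{theorem}\label{thm:boundary}
If $\mu$ is linear and satisfies \eqref{A1}, and the noise is i.i.d.\ $\mathcal N(0,\sigma_{\min}^2)$, then $b_i\le-c\,i^{-1/2}\exp(-Ci^3/n^2)$ for all $i\le n/3$.
\end{theorem}

\section{Proofs of main results}

We write $x_\pm=\max\{\pm x,0\}$, and $\E[X;\mathcal A]$ for the expectation of $X$ times the indicator of $\mathcal A$.

\subsection{Properties of isotonic regression}

We use the following standard facts \citep[Chapter 1]{barlow}. The partial sums of $\iso(y)$ form the greatest convex minorant of the partial sums of $y$. On each \emph{block}, that is, each maximal interval on which $\iso(y)$ is constant, $\iso(y)$ equals the average of $y$. Restricting $y$ to an interval that contains the block of $i$ does not change the fit at $i$. With $\bar y_{j:k}$ denoting the average of $y_j,\dots,y_k$,
\begin{equation}\label{eq:minmax}
\iso(y)_i=\max_{j\le i}\min_{k\ge i}\bar y_{j:k},
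\end{equation}
and the endpoints of the block of $i$ form a saddle point. Hence, as in \citet{dai}, if the blocks of $i$ for $y$ and $y'$ are $[j,k]$ and $[j',k']$, then
\begin{equation}\label{eq:sandwich}
\overline{(y-y')}_{j':k}\le\iso(y)_i-\iso(y')_i\le\overline{(y-y')}_{j:k'}.
\end{equation}
Finally, let $D_i=\sum_{j\le i}(Y_j-\muh_j)\ge0$ be the gap between the partial sums of $Y$ and their convex minorant. Taking expectations gives
\begin{equation}\label{eq:conserve}
\sum_{j=i+1}^{i'}b_j=\E D_i-\E D_{i'}\qquad(i<i').
\end{equation}

\subsection{Local coordinates}

Fix $i<n$, with $n$ large. Let $\eps=\{(\mu_{i+1}-\mu_i)/\sigma_i\}^{1/3}\asymp n^{-1/3}$ and $\delta=\eps^{p-2}$. For $1\le i+k\le n$ and $a\in\R$, put
\[s_k=k\eps^2,\quad z_k=\frac{Z_{i+k}}{\sigma_i},\quad m_k=\frac{\mu_{i+k}-\mu_i}{\sigma_i\eps},\quad \xi_k(a)=\eps z_k+\eps^2(m_k-a),\quad \ah=\frac{\muh_i-\mu_i}{\sigma_i\eps}.\]
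With $\kappa=L_0/L_1$, assumption \eqref{A1} gives $\kappa\le m_k/s_k\le1/\kappa$ for $k\neq0$. Define
\[Q^+(a)=\max_{k\ge0}\Big\{-\sum_{l=1}^k\xi_l(a)\Big\},\qquad Q^-(a)=\max_{k\ge0}\sum_{l=1}^k\xi_{-l}(a).\]
These are independent convex functions, the first nondecreasing and the second nonincreasing. Formula \eqref{eq:minmax} gives a version of the switching relation of \citet{g85}:
\begin{equation}\label{eq:switch}
\ah>a\iff Q^+(a)<\xi_0(a)+Q^-(a).
\end{equation}
At $a=\ah$ the two maxima are attained at the endpoints of the block of $i$, and
\begin{equation}\label{eq:gap}
\eps D_i/\sigma_i=Q^+(\ah)=\xi_0(\ah)+Q^-(\ah)=\min_a\max\{Q^+(a),\,\xi_0(a)+Q^-(a)\}.
\end{equation}

Let $\eta=10^{-4}\kappa$. Define the \emph{radius} $\cR$ as the smallest $r\ge1$ such that
\[\eps|z_0|\le\eta r^2\quad\text{and}\quad\eps\Big|\sum_{l=1}^kz_{\pm l}\Big|\le\eta\max\{r,s_k\}^2\ \text{ for all $k\ge1$ and both signs}.\]
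We write $\pi(r)$ for any quantity of the form $C(e^{-cr^3}+\delta r^{-3})$.

\begin{lemma}[Localization]\label{lem:local}
Assume \eqref{A1}, \eqref{A3} and $\sigma_i\ge\sigma_{\min}$.
\begin{itemize}
\item[(i)] $\P\{\cR>r\}\le\pi(r)$ for $r\ge1$. In particular, $\cR^2$ is uniformly integrable.
\item[(ii)] $|\ah|\le C\{\cR+\cR^2/(\eps^2d_i)\}$ and $\eps D_i/\sigma_i\le\cR^2$.
\item[(iii)] Any maximizer $k$ in $Q^\pm(a)$ has $s_k\le C(\cR+|a|)$. If $d_i\ge c'n$, then the block of $i$ lies within distance $C\cR\eps^{-2}$ of $i$, where $C$ also depends on $c'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality of \citet{fn}, combined with Etemadi's maximal inequality, gives
\[\P\Big\{\max_{k\le N}|z_1+\dots+z_k|>x\Big\}\le CNx^{-p}+Ce^{-cx^2/N}.\]
Apply this on each side of $i$ with $N=2^{h+1}r/\eps^2$ and $x=\eta4^hr^2/\eps$, and sum over $h\ge0$, noting that $2p-1\ge3$. For $z_0$, use Markov's inequality.

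(ii) Let $1\le k\le d_i$. By \eqref{eq:minmax}, $\ah\le\max_{j\ge0}s_{j+k}^{-1}\sum_{l=-j}^{k-1}\xi_l(0)$. The sum is at most $C(\cR^2+s_k^2)+(\eta-\kappa/2)s_j^2$, so $\ah\le C(\cR^2/s_k+s_k)$. The same bound holds for $-\ah$. Now take $k=\min\{d_i,\lceil\cR/\eps^2\rceil\}$. For $D_i$, take $a=0$ in the minimum in \eqref{eq:gap} and use $Q^\pm(0)\le\eta\cR^2$.

(iii) A maximizer satisfies $0\le\eta\max\{\cR,s_k\}^2-\kappa s_k^2/2+|a|s_k$, which gives the first claim. The second follows from the first and from (ii) if $\cR\le\eps^2d_i$. Otherwise it is trivial, since then $n\le\cR\eps^{-2}/c'$.
\end{proof}

The Brownian versions of $Q^\pm$, with $W$ independent of the data, are
\[\Qt^\pm(a)=\sup_{\pm s\ge0}\{as-s^2/2-W(s)\}.\]
They are independent and almost surely positive, their laws have no atoms, and $\Qt^-(\cdot)$ has the law of $\Qt^+(-\,\cdot)$. The maximizer $U(a)$ over all $s\in\R$ has the law of $a+V$, so
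\begin{equation}\label{eq:VQ}
\P\{\Qt^+(a)<\Qt^-(a)\}=\P\{U(a)<0\}=\P\{V>a\}.
\end{equation}
With probability at least $1-Ce^{-cr^3}$ we have $|W(s)|\le\eta\max\{r,|s|\}^2$ for all $s$. Therefore
\begin{equation}\label{eq:Qtail}
\P\big\{|\Qt^+(a)-a_+^2/2|>3\eta r^2\big\}\le Ce^{-cr^3}\qquad\text{for } r\ge\max\{1,|a|\}.
\end{equation}

\subsection{Two first passage lemmas}

Both lemmas are proved in Appendix~\ref{app}. The first concerns the Brownian survival probability
\[u(t,x)=\P\{\Qt^+(-t)<x\}=\P\{x+ts+s^2/2+W(s)>0\text{ for all }s\ge0\},\]
which vanishes for $x\le0$. We remove its kink at $x=0$ by changing it on $x<0$.

\begin{lemma}[Survival function]\label{lem:u}
There is a bounded function $\ub\in C^4(\R^2)$ such that, for $x\ge0$,
\[\ub=u\qquad\text{and}\qquad \ub_t+t\,\ub_x+\tfrac12\ub_{xx}=0.\]
Let $A(t,x)$ be the largest absolute value of its partial derivatives of orders $1$ to $4$. If $r\ge\max\{1,|t|\}$, then $A(t,x)\le Cr^C$ for all $x$, and $A(t,x)\le Ce^{-cr^3}$ whenever $|x_+-t_-^2/2|\ge r^2/100$.
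\end{lemma}

The second lemma bounds the overshoot of a walk whose steps need not be identically distributed, uniformly in the starting point.

\begin{lemma}[Overshoot]\label{lem:over}
Let $2<p\le3$, and let $\zeta_1,\dots,\zeta_m$ be independent with $\Var(\zeta_l)\ge1/2$, $\E|\zeta_l|^p\le\lambda'$ and $|\E\zeta_l|\le m^{-1/2}$. For $x>0$, let $X_k=x+\zeta_1+\dots+\zeta_k$ and $\tau=\min\{k:X_k\le0\}$. Then for all $B\ge0$,
\[\E\big[(|X_\tau|-B)_+;\ \tau\le m\big]\le C\,m^{(3-p)/2}\max_l\E\big[(1+|\zeta_l|)^p;\ |\zeta_l|>B\big],\]
where $C$ depends only on $p$ and $\lambda'$.
\end{lemma}

\subsection{Proof of the upper bound (Theorem~\ref{thm:upper} and Corollary~\ref{cor:BE})}\label{sec:upper}

Lowering an exponent only weakens the assumptions, so we may take $\beta=1+\gamma=p-1=\beta_*$. Then $\delta=\eps^{\beta-1}$.

We first dispose of the easy cases. For $k\le d_i$, formula \eqref{eq:minmax} gives $\muh_i-\mu_i\le L_1k/n+\max_{j\le i}|\bar Z_{j:i+k-1}|$. By Doob's inequality on dyadic ranges of $i+k-j$, the maximum has second moment at most $C/k$. The lower bound is symmetric, and choosing $k=\min\{d_i,\lceil n^{2/3}\rceil\}$ yields $\E|\muh_i-\mu_i|\le C(n^{-1/3}+d_i^{-1/2})$. This proves the theorem when $\beta=1$ (in which case the corollary is trivial), and when $d_i\le C_0n^{2/3}$ for any fixed $C_0$.

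From now on $\beta>1$ and $d_i>C_0n^{2/3}$. Set
\[K=\min\{d_i-1,\lfloor\eps^{-2}\log n\rfloor\},\qquad T=s_K,\qquad a_T=\kappa T/8 .\]
By taking $C_0$ large, we may assume that $n$ and $T$ are large. By \eqref{A2}, the chord slopes of $\mu$ over an interval of length $\ell$ and over a subinterval of length at least $\ell/2$ differ by at most $M\ell^{\beta-1}/n^\beta$. Halving repeatedly, and passing through $[i-1,i+1]$ when $k<0$, we get $|\mu_{i+k}-\mu_i-k(\mu_{i+1}-\mu_i)|\le C(|k|/n)^\beta$. Together with \eqref{A4}, this gives
\begin{equation}\label{eq:coeff}
|m_k-s_k|\le C\delta|s_k|^\beta,\qquad|\Var(z_k)-1|\le C\delta|s_k|^{\beta-1}.
\end{equation}
The rest of the proof has three steps.
\begin{itemize}
\item \textbf{Step 1:} We write the difference between the distribution functions of $Q^+(a)$ and $\Qt^+(a)$ as an interior term plus an overshoot term.
\item \textbf{Step 2:} We bound both terms by $C\delta(1+|a|)^{-3}$.
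\item \textbf{Step 3:} We use this twice to replace $Q^+$ and $Q^-$ in \eqref{eq:switch} by $\Qt^+$ and $\Qt^-$.
\end{itemize}

\subsubsection{Step 1: expand along the walk}

Fix $|a|\le a_T$. Let $X_0$ be independent of $(z_k)_{k\ge1}$ and satisfy
\begin{equation}\label{eq:X0}
\P\big\{|X_0-a_-^2/2|>6\eta r^2\big\}\le\pi(r)\qquad\text{for all }r\ge\max\{1,|a|\}.
\end{equation}
Abbreviate $\xi_k=\xi_k(a)$, and put
\[X_k=X_0+\xi_1+\dots+\xi_k,\qquad t_k=s_k-a,\qquad\tau=\min\{k\ge0:X_k\le0\},\qquad R=-X_\tau,\]
with $\tau=\infty$ if the walk stays positive up to $k=n-i$. Thus $\{\tau=\infty\}=\{Q^+(a)<X_0\}$. Define the one-step error $e_k(x)=\E\,\ub(t_{k+1},x+\xi_{k+1})-\ub(t_k,x)$, and the interior and overshoot terms
\[\cI(a)=\sum_{k=0}^{K-1}\E[e_k(X_k);\,\tau>k],\qquad\cJ(a)=-\E[\ub(t_\tau,-R);\,1\le\tau\le K].\]
Telescoping $\ub(t_k,X_k)$ up to time $\min\{\tau,K\}$ on the event $\tau>0$ gives
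\[\E[u(t_K,X_K);\,\tau>K]=\E\,u(-a,X_0)+\cI(a)+\cJ(a).\]
If $\cR\le T$, then $X_k-X_0\ge(\kappa/2-\kappa/8-\eta)s_k^2\ge\kappa T^2/4$ for all $k\ge K$. So on $\{\cR\le T,\ \tau>K\}$ we have $\tau=\infty$, and also $u(t_K,X_K)\ge u(0,\kappa T^2/4)\ge1-Ce^{-cT^3}$ by \eqref{eq:Qtail}. Hence
\begin{equation}\label{eq:oneside}
\P\{Q^+(a)<X_0\}=\E\,u(-a,X_0)+\cI(a)+\cJ(a)+O(\pi(T)).
\end{equation}

\subsubsection{Step 2: bound the two terms}

For an integer $0\le j\le T$, let $I_j=\{k<K:\ j\le s_k<j+1\}$ and $r=2+|a|+j$. We will show that
\begin{align}
\E[|e_k(X_k)|;\,\tau>k]&\le C\eps^2\delta\,r^{-4}\qquad(k\in I_j),\label{eq:Ibound}\\
\E[|\ub(t_\tau,-R)|;\,\tau-1\in I_j]&\le C\delta\,r^{-4}.\label{eq:Jbound}
\end{align}
Summing over $k$ and $j$ then gives
\begin{equation}\label{eq:IJ}
|\cI(a)|+|\cJ(a)|\le C\delta(1+|a|)^{-3}.
\end{equation}
Since $r\le3\log n$ and $\delta$ is of the order of a negative power of $n$, we have $r^C\pi(r)\le C'r^{-4}$. We use this below without comment.

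\paragraph{Critical times are rare.}
Call $k\in I_j$ \emph{critical} if $k<\tau$ and $|X_k-(t_k)_-^2/2|<r^2/40$. We claim that
\begin{equation}\label{eq:crit}
\P\{\text{some }k\in I_j\text{ is critical}\}\le\pi(r).
\end{equation}
We may assume $r\ge4$, so that $s_k+|a|\ge r/2$ for $k\in I_j$. By \eqref{eq:coeff}, \eqref{eq:X0} and Lemma~\ref{lem:local}(i), outside an event of probability $\pi(r)$ we have
\[\big|X_l-(a_-^2/2+s_l^2/2-as_l)\big|\le8\eta r^2\le r^2/1000\qquad\text{whenever }0\le s_l\le\min\{r,T\}.\]
Suppose that this holds, and let $k\in I_j$ with $k<\tau$. Up to an error of $r^2/1000$, the quantity $X_k-(t_k)_-^2/2$ is as follows.
\begin{itemize}
\item If $a\le0$, it is $(s_k+|a|)^2/2\ge r^2/8$.
\item If $a>0$ and $s_k\le a$, it is $-a^2/2\le-r^2/32$.
\item If $0<a<s_k$, it is $s_k(s_k/2-a)$. Here $X_l>0$ at $l=\lceil a/\eps^2\rceil\le k$, which forces $a\le r/10$. Then $s_k\ge2r/5$, and so $s_k(s_k/2-a)\ge r^2/25$.
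\end{itemize}
In each case $k$ is not critical, which proves \eqref{eq:crit}.

\paragraph{The interior term.}
For $k\in I_j$ and $x>0$, let $A_k(x)$ be the supremum of $A$ over $[t_k,t_{k+1}]\times[x-r^2/100,\,x+r^2/100]$. By Lemma~\ref{lem:u}, we always have $A_k(x)\le Cr^C$, and $A_k(X_k)\le Ce^{-cr^3}$ if $k<\tau$ is not critical. For every $y\in\R$,
\[\Big|\ub(t_{k+1},x+y)-\big(\ub+\eps^2\ub_t+y\ub_x+\tfrac12y^2\ub_{xx}\big)(t_k,x)\Big|\le CA_k(x)\big(|y|^p+\eps^2|y|+\eps^4\big)+Cr^{-4}|y|^p.\]
For $|y|\le r^2/100$, this follows from Taylor's theorem and $\min\{y^2,|y|^3\}\le|y|^p$. For larger $|y|$, it follows from the boundedness of $\ub$. By \eqref{eq:coeff},
\[\E\xi_{k+1}=\eps^2\{t_k+O(\delta r^2)\},\qquad\E\xi_{k+1}^2=\eps^2\{1+O(\delta r^2)\},\qquad\E|\xi_{k+1}|^p\le C\eps^2\delta .\]
The main terms cancel by the differential equation for $\ub$, leaving $|e_k(x)|\le C\eps^2\delta\{r^2A_k(x)+r^{-4}\}$. With \eqref{eq:crit}, this proves \eqref{eq:Ibound}.

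\paragraph{The overshoot term.}
For $k\in I_j$, the steps $\xi_{k+1}/\eps$ have variance at least $1/2$ and mean at most $2\eps r$ in absolute value. Cut $I_j$ into at most $Cr^2$ pieces of length at most $(2\eps r)^{-2}$, and apply Lemma~\ref{lem:over} to each piece, conditionally on the past. For any $k_0\in I_j$, on the event $k_0<\tau$, we obtain
\begin{equation}\label{eq:Rbound}
\E\big[(R-\eps B)_+;\ \tau-1\in I_j\ \big|\ X_0,\dots,X_{k_0}\big]\le Cr^2\delta\,\omega(B),
\end{equation}
where $\omega(B)=\max_k\E[(2+|z_k|)^p;\,|z_k|>B-1]\le C$.

Now split the event $\{\tau-1\in I_j\}$ into three parts. If $|\xi_\tau|>r^2/100$, we use the boundedness of $\ub$ and $\sum_{k\in I_j}\P\{|\xi_{k+1}|>r^2/100\}\le C\delta r^{-4}$. Otherwise $|\ub(t_\tau,-R)|\le A_{\tau-1}(X_{\tau-1})R$, because $\ub(t_\tau,0)=0$. If $\tau-1$ is not critical, then \eqref{eq:Rbound} with $B=0$ and $k_0=\min I_j$ bounds the contribution by $Ce^{-cr^3}r^2\delta$. If $\tau-1$ is critical, we apply \eqref{eq:Rbound} at the first critical time in $I_j$, which is a stopping time. By \eqref{eq:crit}, the contribution is at most $Cr^C\delta\,\pi(r)$. This proves \eqref{eq:Jbound}.

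\subsubsection{Step 3: replace both sides}

First take $X_0=\xi_0(a)+Q^-(a)$. To check \eqref{eq:X0}, suppose that $\cR\le r$. For $k\le K$, the sum $\sum_{l=1}^k\xi_{-l}(a)$ is within $\eta+\eta\max\{r,s_k\}^2$ of $-s_k^2/2-as_k$. For $k>K$ it is at most $\eta r^2$, since $|a|\le\kappa T/8$. Maximizing over $k$ gives $|Q^-(a)-a_-^2/2|\le4\eta r^2$, and $|\xi_0(a)|\le2\eta r^2$, as required. By \eqref{eq:switch} and \eqref{eq:oneside},
\[\P\{\ah>a\}=1-\P\{Q^-(a)<\Qt^+(a)-\xi_0(a)\}+\cI(a)+\cJ(a)+O(\pi(T)),\]
where we used that $\Qt^+(a)$ has no atoms.

Next, reflect: replace $(z_k,m_k,a)$ by $(-z_{-k},-m_{-k},-a)$. This preserves all the bounds used in Steps 1 and 2, and turns $Q^-$ into $Q^+$. The starting point $\Qt^+(a)-\xi_0(a)$ satisfies \eqref{eq:X0} at the parameter $-a$, by \eqref{eq:Qtail}. Writing $\cI',\cJ'$ for the two terms of the reflected walk, \eqref{eq:oneside} gives
\[\P\{Q^-(a)<\Qt^+(a)-\xi_0(a)\}=1-\E H(\xi_0(a))+\cI'(-a)+\cJ'(-a)+O(\pi(T)),\]
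where $H$ is the distribution function of $\Qt^+(a)-\Qt^-(a)$.

By Lemma~\ref{lem:u}, the densities of $\Qt^\pm(a)$ are bounded by $(\log n)^C$, and are Lipschitz with such a constant apart from one jump at zero. Hence $H'$, which is a convolution of two such functions, is bounded and Lipschitz with constant $(\log n)^C$. As $\E\xi_0(a)=-\eps^2a$ and $\E\xi_0(a)^2\le2\eps^2$, we get $|\E H(\xi_0(a))-H(0)|\le\eps^2(\log n)^C\le\pi(T)$. By \eqref{eq:VQ}, we conclude that for $|a|\le a_T$,
\begin{equation}\label{eq:twoside}
\P\{\ah>a\}-\P\{V>a\}=(\cI+\cJ)(a)-(\cI'+\cJ')(-a)+O(\pi(T)).
\end{equation}

\subsubsection{Combining the steps}

By Lemma~\ref{lem:local}(ii), $|\ah|\ge a_T$ implies $\cR\ge cT$ and $|\ah|\le C\cR^2/T$. Therefore $\P\{|\ah|\ge a_T\}\le\pi(T)$ and $\E[|\ah|;\,|\ah|\ge a_T]\le T\pi(T)$. Integrating \eqref{eq:twoside} and using the symmetry of $V$, we obtain
\begin{equation}\label{eq:bias}
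\frac{b_i}{\sigma_i\eps}=\E\,\ah=\int_{-a_T}^{a_T}(\cI+\cJ-\cI'-\cJ')(a)\,da+O\big(e^{-cT^3}+\delta T^{-2}\big).
\end{equation}
By \eqref{eq:IJ}, $|b_i|\le C\eps\delta+C\eps e^{-cT^3}$, and $\eps\delta\asymp n^{-\beta/3}$. If $K=d_i-1$, then $\eps\asymp(T/d_i)^{1/2}$ and $T^3\asymp d_i^3/n^2$, which gives the endpoint term. Otherwise $e^{-cT^3}\le C\delta$. This proves Theorem~\ref{thm:upper}.

In the setting of Corollary~\ref{cor:BE}, $\pi(T)\le C\delta$ if $C'$ is large. The corollary follows from \eqref{eq:IJ} and \eqref{eq:twoside} for $|a|\le a_T$, and then for $|a|>a_T$ from monotonicity and $\P\{|\ah|\ge a_T\}\le\pi(T)$.\qed

\subsection{Proof of the expansion (Theorem~\ref{thm:exact})}

Consider any sequence of pairs $(n,i)$ in the stated range with $n\to\infty$ and $i/n\to t_0$. Uniformly for bounded $s_k$,
\begin{equation}\label{eq:second}
m_k=s_k+\eps\alpha_1s_k^2+o(\eps),\qquad\sigma_{i+k}/\sigma_i=1+\eps\alpha_2s_k+o(\eps),
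\end{equation}
where $\alpha_1=f''\sigma/(2f'^2)$ and $\alpha_2=\sigma'/f'$ are evaluated at $t_0$. In both cases the Lindeberg condition holds, so the partial sums of the $\eps z_k$ converge in law to a two-sided Brownian motion. By Lemma~\ref{lem:local}(iii), $(Q^+,Q^-)$ converges jointly with them to $(\Qt^+,\Qt^-)$, locally uniformly in $a$. The function $\Qt^+-\Qt^-$ increases strictly from $-\infty$ to $\infty$, so $\ah$ converges jointly to its zero, which we call $\tilde a$. We proceed as follows.
\begin{itemize}
\item \textbf{Step 1:} We show that $\eps\,\E D_i/\sigma_i\to v$.
\item \textbf{Steps 2 and 3:} We show that $n^{2/3}b_i$ converges, in cases (a) and (b) respectively.
\item \textbf{Step 4:} We identify the limit from \eqref{eq:conserve} and Step 1.
\end{itemize}

\subsubsection{Step 1: the expected gap}

Let $\Qt=\max\{\Qt^+,\Qt^-\}$. By \eqref{eq:gap}, $\eps D_i/\sigma_i$ converges in law to $\min_a\Qt(a)$; for limit theorems of this type see \citet{dt} and \citet{lm}. The expectations converge too, by Lemma~\ref{lem:local}. The convex function $\Qt$ has derivative $U(a)$ almost everywhere, so
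\[\Qt(0)-\min_a\Qt(a)=\int_0^\infty U(a)_-\,da+\int_{-\infty}^0U(a)_+\,da .\]
Since $U(a)$ has the law of $a+V$, the right side has mean $\frac12\E V_-^2+\frac12\E V_+^2=v/2$. It is known that $\E\max_s\{W(s)-s^2/2\}=3v/2$ \citep{g11,janson}. Thus $\E\min_a\Qt(a)=v$, and
\begin{equation}\label{eq:ED}
n^{-1/3}\,\E D_i\to\Psi(t_0),\qquad\text{where }\Psi=v\,(\sigma^4/f')^{1/3}.
\end{equation}

\subsubsection{Step 2: convergence in case (a)}

Here Section~\ref{sec:upper} applies with $\beta=2$, $p=3$ and $\delta=\eps$. For $C'$ large, the remainder in \eqref{eq:bias} is $o(\eps)$. So it suffices to prove that $\eps^{-1}\int\cI$ and $\eps^{-1}\int\cJ$ converge; the same argument applies to the reflected walk.

We now show the dependence on $a$ where it matters. For both walks, $X_0(a)$ is convex and nonincreasing in $a$, and converges in law, locally uniformly, to a process $\widetilde X_0$ distributed as $\Qt^-$. For fixed $a$, the walk converges to
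\[\widetilde X(s)=\widetilde X_0(a)+W(s)+s^2/2-as\qquad(s\ge0),\]
with $(W(s))_{s\ge0}$ independent of $\widetilde X_0$. This process becomes negative immediately after its first zero $\tilde\tau>0$, so $s_\tau$ converges jointly to $\tilde\tau$ on bounded time intervals. Our assumption on $P_t$ makes the $|z_k|^3$ uniformly integrable. Hence $\omega(B)\to0$ as $B\to\infty$, uniformly in $n$, and $\E z_k^3$ tends to a constant $\alpha_3$, uniformly for bounded $s_k$.

\paragraph{The interior term.}
Fix $a$ and $s>0$, and let $k=\lfloor s/\eps^2\rfloor$. Expand $e_k(x)$ to third order in $\xi_{k+1}$. The error is $O(\eps^4+\E\min\{|\xi_{k+1}|^3,\xi_{k+1}^4\})=o(\eps^3)$, so by \eqref{eq:second},
\[\eps^{-3}e_k(x)\to g(x):=\big(\alpha_1s^2\,\ub_x+\alpha_2s\,\ub_{xx}+\tfrac16\alpha_3\,\ub_{xxx}\big)(s-a,x)\]
uniformly in $x>0$. Hence $\eps^{-3}\E[e_k(X_k);\tau>k]\to\E[g(\widetilde X(s));\tilde\tau>s]$. By \eqref{eq:Ibound} and dominated convergence in $(a,s)$, $\eps^{-1}\int\cI$ converges.

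\paragraph{The overshoot term.}
By \eqref{eq:Jbound}, large values of $|a|+s_\tau$ contribute little to $\eps^{-1}\int\cJ$, uniformly in $n$. Where $\tau\ge1$ and $|a|+s_\tau$ is bounded, $R/\eps$ is uniformly integrable by \eqref{eq:Rbound}, and
\[-\ub(t_\tau,-R)=\ub_x(s_\tau-a,0)\,R+O(\min\{R,R^2\}).\]
Small values of $s_\tau$ also contribute little in the limit, because $\tilde\tau>0$. It therefore suffices to prove that $\int F_n(a)\,da$ converges, where
\[F_n(a)=\E\big[\phi(a,s_{\tau(a)})\min\{R(a)/\eps,\,B\}\big],\]
for every $B>0$ and every continuous $\phi$ with compact support in $\R\times(0,\infty)$.

For lattice noise, the overshoot is sensitive to the position of the lattice relative to the barrier. We remove this effect by averaging over $a$ on the scale $\eps$. For $N>0$, let
\[F_{n,N}(a)=\frac1N\int_0^NF_n(a-\eps y)\,dy,\qquad\text{so that}\quad\int F_{n,N}=\int F_n .\]
Fix an $a$ at which $\widetilde X_0$ is almost surely differentiable. By convexity and Fubini's theorem, almost every $a$ qualifies. Choose $s_*$ such that $\phi(\cdot,s)=0$ for $s\ge s_*$, and write $\tau=\tau(a)$. Since $\tau(a-\eps y)\ge\tau$ and $\P\{\tau=0\}\to0$, we may restrict to the event $\{0<s_\tau\le s_*\}$. On it, for fixed $j\ge0$ and $y\in[0,N]$,
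\[\frac{X_{\tau+j}(a-\eps y)}{\eps}=-\frac{R(a)}\eps+ys_\tau+\frac{X_0(a-\eps y)-X_0(a)}{\eps}+\sum_{l=1}^jz_{\tau+l}+O(\eps).\]
By convexity, the second and third terms together converge in law to $\Theta y$, uniformly in $y$, where $\Theta=\tilde\tau-\widetilde X_0'(a)>0$. Since $\tau$ is a stopping time, $(z_{\tau+l})_{l\ge1}$ converges in law to an i.i.d.\ sequence with mean zero and variance one; call its partial sums $\Sigma_j$. By \eqref{eq:Rbound}, $R(a)/\eps$ has bounded mean on our event. So every subsequence has a further subsequence along which all these quantities converge jointly, with $R(a)/\eps\to\widetilde R$, say. By Skorokhod's theorem we may take the convergence to be almost sure.

For $x\in\R$, let $\varrho(x)$ be the absolute value of the first nonpositive term of $(x+\Sigma_j)_{j\ge0}$. For all but countably many $y$, none of the numbers $\Theta y-\widetilde R+\Sigma_j$ is zero. For these $y$, the difference $\tau(a-\eps y)-\tau$ is eventually constant, and $R(a-\eps y)/\eps\to\varrho(\Theta y-\widetilde R)$. By bounded convergence, every subsequential limit of $F_{n,N}(a)$ thus has the form
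\begin{equation}\label{eq:sublimit}
\E\bigg[\phi(a,\tilde\tau)\cdot\frac1{\Theta N}\int_{-\widetilde R}^{\Theta N-\widetilde R}\min\{\varrho(x),B\}\,dx\bigg].
\end{equation}
On $x>0$, $\varrho$ is the residual lifetime of the renewal process of strict descending ladder heights of $\Sigma$. These have finite mean \citep[XVIII.5]{feller}. By the strong law of large numbers, $x^{-1}\int_0^x\min\{\varrho,B\}$ therefore tends almost surely to a constant $\rho_B$ as $x\to\infty$. The laws of $(\tilde\tau,\Theta)$ and of $\varrho$, and the bound on the mean of $\widetilde R$, depend neither on $N$ nor on the subsequence. Hence, as $N\to\infty$, \eqref{eq:sublimit} tends to $F(a):=\rho_B\,\E\phi(a,\tilde\tau)$ uniformly over subsequences. All the functions involved are uniformly bounded and, for large $n$, supported in a fixed compact set. Therefore
\[\limsup_n\Big|\int F_n-\int F\Big|\le\int\limsup_n|F_{n,N}(a)-F(a)|\,da\longrightarrow0\qquad(N\to\infty),\]
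which completes Step 2.

\subsubsection{Step 3: convergence in case (b)}

Now $0<t_0<1$, and we use Lemma~\ref{lem:local} with $p=2$. We compare $Y$ with the linear model
\[Y^0_j=\mu_i+(j-i)(\mu_{i+1}-\mu_i)+\sigma_iw_j\qquad(1\le j\le n),\]
whose biases and gaps we denote by $b^0_j$ and $D^0_j$.

First we show that $b_i^0=o(n^{-2/3})$. Let $h=\lfloor d_i/3\rfloor$ and $i\le j\le i+h$. The fit at $j$ computed from $Y^0_{j-h},\dots,Y^0_{j+h}$ alone has a bias that does not depend on $j$. By Lemma~\ref{lem:local}(iii), it agrees with $\iso(Y^0)_j$ unless the radius at $j$ exceeds $c/\eps$. By Lemma~\ref{lem:local}(ii), the errors of both fits are then at most $C\eps^2\cR^2$. Since $\E[\cR^2;\cR>c/\eps]\le C\eps$, we get $b_j^0=b_i^0+O(1/n)$. By \eqref{eq:conserve} and the argument of Step 1, applied to $Y^0$ at $i$ and at $i+h$,
\[h\,b_i^0=\E D_i^0-\E D^0_{i+h}+O(1)=o(n^{1/3}),\]
as claimed.

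It remains to prove that $\E\Gamma$ converges, where $\Gamma=\{\iso(Y)_i-\iso(Y^0)_i\}/(\sigma_i\eps^2)$. We have
\[(Y-Y^0)_{i+k}/\sigma_i=\eps(m_k-s_k)+(\sigma_{i+k}/\sigma_i-1)\,w_{i+k}.\]
The first term is at most $C\eps^2s_k^2$ in absolute value. For the second, summation by parts gives
\[\Big|\sum_{l=1}^k(\sigma_{i\pm l}/\sigma_i-1)w_{i\pm l}\Big|\le Ck\eps^3\max_{k'\le k}\Big|\sum_{l=1}^{k'}w_{i\pm l}\Big|.\]
By \eqref{eq:sandwich} and Lemma~\ref{lem:local}(iii), it follows that $|\Gamma|\le C\cR^2$, where $\cR$ is now the larger of the radii of $Y$ and $Y^0$ at $i$. So $\Gamma$ is uniformly integrable.

Almost surely, both $\Qt^+$ and $\Qt^-$ are differentiable at $\tilde a$. Indeed, each has only countably many kinks, and the other is independent of it and has atomless marginals. The rescaled endpoints of the block of $i$ are subgradients of $Q^\pm$ at $\ah$. For both $Y$ and $Y^0$, they therefore converge jointly to $S^\pm=(\Qt^\pm)'(\tilde a)$, where $S^-<0<S^+$. By \eqref{eq:second} and summation by parts, the two bounds on $\Gamma$ given by \eqref{eq:sandwich} converge jointly in law to the same limit,
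\[\frac1{S^+-S^-}\bigg[\frac{\alpha_1s^3}3+\alpha_2\Big(sW(s)-\int_0^sW\Big)\bigg]_{s=S^-}^{s=S^+}.\]
Hence $\E\Gamma$ converges, and so does $n^{2/3}b_i$.

\subsubsection{Step 4: identify the limit}

We have shown that $n^{2/3}b_i$ converges along every admissible sequence with $i/n\to t_0$. Interlacing two sequences shows that the limit depends only on $t_0$; call it $\mathsf b(t_0)$. A diagonal argument shows that $\mathsf b$ is continuous. By compactness, $n^{2/3}b_i-\mathsf b(i/n)\to0$ uniformly over the stated range. Dividing \eqref{eq:conserve} by $n^{1/3}$ and using \eqref{eq:ED}, we get
\[\int_t^{t'}\mathsf b=\Psi(t)-\Psi(t')\qquad(0<t<t'<1).\]
Thus $\mathsf b=-\Psi'$, which is the assertion.\qed

\subsection{Proof of the lower bound (Theorem~\ref{thm:lower})}

Let $\mathcal M=\{i:\ n/4\le i\le3n/4\}$ and $\sigma=\sigma_{\min}$. Our baseline model is $Y^0_j=\mu_j^0+\sigma G_j$, where $\mu^0_j=(L_0+L_1)j/(2n)$ and the $G_j$ are i.i.d.\ standard Gaussian. Let $b^0_i$ be its bias. In each case we will construct a model of the required type with
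\begin{equation}\label{eq:goal}
\sum_{i\in\mathcal M}|b_i-b_i^0|\ge c\,n^{1-\beta_*/3}.
\end{equation}
Then, for one of the two models, the absolute biases over $\mathcal M$ sum to at least half of this. By Theorem~\ref{thm:upper} each term is at most $Cn^{-\beta_*/3}$, so the theorem follows.

In cases (i) and (ii) we move along a segment $\theta\mapsto Y^\theta$, $0\le\theta\le h$, of nondegenerate Gaussian vectors. The map $\iso$ is Lipschitz, and outside finitely many hyperplanes its blocks are locally constant. So almost surely, for almost every $\theta$, we may differentiate in $\theta$ with the blocks held fixed.

\subsubsection{Case (i): an oscillating mean}

We use the sinusoidal perturbation of \citet{dai}, with a sharper estimate of its effect. Let $\ell=c_1n^{2/3}$, $h=c_2(\ell/n)^\beta$ and $Y_j^\theta=Y_j^0+\theta\sin(j/\ell)$. The perturbation has slope at most $c_2/n$, and it deviates from a chord of length $k$ by at most $h\min\{2,k^2/\ell^2\}\le2c_2(k/n)^\beta$. So \eqref{A1} and \eqref{A2} hold for small $c_2$.

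The sum of $\sin(j/\ell)$ over any interval is at most $C\ell$ in absolute value. Hence $\|\frac{d}{d\theta}\iso(Y^\theta)\|_1$ is at most $C\ell$ times the number of blocks. For i.i.d.\ $\mathcal N(0,\sigma^2)$ noise and a nondecreasing mean of range at most $L_1$, the expected number of blocks is at most $Cn^{1/3}$, with $C$ depending only on $L_1/\sigma$ \citep{mw}. Therefore $\E\|\iso(Y^h)-\iso(Y^0)\|_1\le Cc_1hn$. On the other hand, the means differ by $h\sum_{i\in\mathcal M}|\sin(i/\ell)|\ge hn/4$ for large $n$. Taking $c_1$ small gives \eqref{eq:goal}.

\subsubsection{Case (ii): an oscillating variance}

Let $\psi:\R\to[0,1]$ be $1$-Lipschitz with period $6$, equal to $0$ on $[-1,1]$ and to $1$ on $[2,4]$. Let $\ell=\lceil B_1n^{2/3}\rceil$, $\psi_j=\psi(j/\ell)$, $h\le1$, and
\[Y_j^\theta=\mu_j^0+\sigma(1+\theta\psi_j)G_j.\]
Fix $i\in\mathcal M$, let $[j,k]$ be its block for $Y^\theta$, and put $\Lambda(y)=\sum_{l=j}^i(y_l-\bar y_{j:k})$. Then
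\[D_i=\Lambda(Y^\theta),\qquad\frac{dD_i}{d\theta}=\sigma\Lambda\big((\psi_lG_l)_l\big),\qquad\Lambda(\mu^0)\le0.\]
Suppose that the block lies within distance $\ell$ of $i$. If $i$ is an even multiple of $3\ell$, then $dD_i/d\theta=0$. If $i$ is an odd multiple of $3\ell$, then $dD_i/d\theta=\{D_i-\Lambda(\mu^0)\}/(1+\theta)\ge D_i/2$.

To handle longer blocks, let $\cR$ be the larger of the radius of $Y^\theta$ and the radius formed from $z_k=\psi_{i+k}G_{i+k}$. By Kolmogorov's inequality, $\P\{\cR>r\}\le Cr^{-3}$. By Lemma~\ref{lem:local}, $D_i+|dD_i/d\theta|\le Cn^{1/3}\cR^2$, and the block lies within distance $\ell$ of $i$ unless $\cR\ge cB_1$. Longer blocks therefore contribute at most $Cn^{1/3}/B_1$ to the expectations. Moreover, comparing the convex minorant with a chord gives, for $q=\lceil n^{2/3}\rceil$,
\[\E D_i\ge\tfrac12\,\E\Big(\sum_{l=i-q+1}^iY_l^\theta-\sum_{l=i+1}^{i+q}Y^\theta_l\Big)_+\ge cn^{1/3}.\]
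None of these constants depends on $B_1$ or $\theta$. Fix $B_1$ large and integrate over $\theta$. Then $\E[D_i(Y^h)-D_i(Y^0)]$ changes by at least $chn^{1/3}$ between consecutive multiples of $3\ell$ in $\mathcal M$. There are at least $cn^{1/3}$ such intervals, so \eqref{eq:conserve} gives
\begin{equation}\label{eq:varlower}
\sum_{i\in\mathcal M}|b_i-b_i^0|\ge c\,h\,n^{2/3}\qquad\text{for every }h\in(0,1].
\end{equation}
With $h=c_2n^{-\gamma/3}$ and $c_2$ small, \eqref{A3} and \eqref{A4} hold, and \eqref{eq:varlower} is \eqref{eq:goal}.

\subsubsection{Case (iii): rare large errors}

Take $Y^h$ from case (ii), now with $h=c_2n^{-(p-2)/3}$. Add independent symmetric variables $J_j\in\{0,\pm B_2n^{1/3}\}$ with
\[\Var(J_j)=\sigma^2\{(1+h)^2-(1+h\psi_j)^2\}\le3\sigma^2h .\]
The noise is then symmetric with constant variance. Since $\iso$ is a contraction in $\ell_1$ \citep{yb}, the left side of \eqref{eq:varlower} changes by at most $\sum_j\E|J_j|\le3\sigma^2hn^{2/3}/B_2$. So \eqref{eq:goal} holds for $B_2$ large. Finally, $\E|J_j|^p\le3\sigma^2c_2B_2^{p-2}$, so \eqref{A3} holds for $c_2$ small.\qed

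\subsection{Proof of the lower bound near the endpoints (Theorem~\ref{thm:boundary})}

Write $Z_j=\sigma G_j$, and let $\check\mu$ be the fit at $i$ computed from $Y_1,\dots,Y_{2i-1}$. As observed by \citet{dai}, reflection symmetry gives $\E\check\mu=\mu_i$. By \eqref{eq:minmax}, we always have $\muh_i\le\check\mu$. Consider the independent events
\[\max_{k\le2i-1}\Big|\sum_{j=1}^kG_j\Big|\le2\sqrt i\qquad\text{and}\qquad\sum_{j=2i}^{3i}G_j\le-C_1\Big(\sqrt i+\frac{i^2}n\Big).\]
Their probabilities are at least $1/2$ and $c\exp(-Ci^3/n^2)$, respectively. When both occur and $C_1$ is large,
\[\check\mu\ge\min_{i\le k<2i}\bar Y_{1:k}\ge\mu_1-2\sigma/\sqrt i,\qquad\muh_i\le\max_{j\le i}\bar Y_{j:3i}\le\mu_1-3\sigma/\sqrt i .\]
Hence $b_i=\E[\muh_i-\check\mu]\le-c\,i^{-1/2}\exp(-Ci^3/n^2)$.\qed

\section{Discussion}

For strictly increasing signals, we have found the exact worst-case order of the bias and, in the smooth case, its leading term. Formula \eqref{eq:main} has a simple reading. If $\mathcal V(t)=v(\sigma^2f'/n)^{2/3}$ denotes the asymptotic variance of the estimator, then the bias is $-(\mathcal V/f')'$ to first order.

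Several questions remain. The constants in the exponents of Theorems~\ref{thm:upper} and~\ref{thm:boundary} do not match, and we give no rate for the remainder in Theorem~\ref{thm:exact}. The identity \eqref{eq:conserve} has analogues for random designs and for the Grenander estimator, so we expect similar formulas there, but we have not proved them.

\appendix
\section{Additional proofs}\label{app}

\subsection{Proof of the survival function lemma (Lemma~\ref{lem:u})}

The variable $\Qt^+(-t)$ is continuous in $t$, positive and atomless. So $u$ is continuous and $u(t,0)=0$. The process $(t+s,\ x+ts+s^2/2+W(s))$ has generator $\partial_t+t\partial_x+\frac12\partial_x^2$. By the strong Markov property, on each rectangle in $\R\times[0,\infty)$ the function $u$ solves the backward Dirichlet problem for this operator with its own boundary values. By parabolic regularity \citep[Chapters IV--V]{lieb}, $u$ is therefore smooth up to $x=0$ and satisfies the equation.

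Fix $(t,x)$ with $x\ge0$, and let $h=(1+t^2)^{-1/2}$. After rescaling time by $h^2$ and space by $h$ around $(t,x)$, the drift coefficient and its derivatives are bounded by absolute constants. The interior and boundary Schauder estimates then give, for all $j$ and $k$,
\begin{equation}\label{eq:schauder}
|\partial_t^j\partial_x^ku(t,x)|\le C_{j,k}\,h^{-2j-k}\sup_{\mathcal U}|u|,
\end{equation}
where $\mathcal U=\{(t',x'):|t'-t|\le h^2,\ |x'-x|\le h,\ x'\ge0\}$. If $x>1$ and $j+k\ge1$, the same holds with $1-u$ in place of $u$ on the right. In particular, all derivatives grow at most polynomially in $t$.

Now suppose that $|t|\le r$ and $|x-t_-^2/2|\ge r^2/100$, where we may assume that $r$ is large. On $\mathcal U$, the quantity $x'-(t')_-^2/2$ has constant sign and absolute value at least $r^2/200$. If it is negative, then $u\le Ce^{-cr^3}$ on $\mathcal U$ by \eqref{eq:Qtail}. If it is positive, then $x>1$ and $1-u\le Ce^{-cr^3}$ on $\mathcal U$. In both cases each derivative of positive order is $O(e^{-cr^3})$ at $(t,x)$.

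Finally, let $\chi$ be smooth, equal to $1$ near $0$ and supported in $[-1,1]$. For $x<0$, set
\[\ub(t,x)=\chi\big(x\sqrt{1+t^2}\big)\sum_{k=1}^4\partial_x^ku(t,0+)\,\frac{x^k}{k!}.\]
This extension is $C^4$, and it is bounded by \eqref{eq:schauder}. Its derivatives at $(t,x)$ are bounded by a polynomial in $|t|$ times finitely many derivatives of $u$ of positive order at $(t,0+)$. This gives the stated bounds for $x<0$.\qed

\subsection{Proof of the overshoot lemma (Lemma~\ref{lem:over})}

Since $|X_\tau|\le|\zeta_\tau|$, the claim is trivial for bounded $m$, so let $m$ be large. The moment assumptions and H\"older's inequality give $\E(\zeta_l)_\pm\ge c$. By the Paley--Zygmund inequality there is then a $c_0\in(0,1)$ with $\P\{\zeta_l\ge c_0\}\ge c_0$ and $\P\{\zeta_l\le-c_0\}\ge c_0$ for all $l$.

\paragraph{Survival bounds.}
We first show that, for $1\le k\le m$,
\begin{equation}\label{eq:surv}
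\E[\min\{X_k,\sqrt m\};\,\tau>k]\le C(1+x),\qquad\P\{\tau>k\}\le C(1+x)/\sqrt k .
\end{equation}
(See \citet{dsw} for the asymptotics of such probabilities.) Let $\nu=(p-2)/2$ and $C_1=2/c_0^3$, and define
\[\varphi(w)=\int_0^{w_+}\exp\big\{(1+y)^{-\nu}-C_1y/\sqrt m\big\}\,dy,\qquad g(w)=\nu(1+w)^{-1-\nu}+C_1/\sqrt m .\]
On $(0,\infty)$, the function $-\varphi''=g\varphi'$ is positive and decreasing. So for $w\ge c_0$ and all $y$,
\[\varphi(w+y)\le\varphi(w)+\varphi'(w)\big[\max\{y,-w\}-\tfrac12c_0^2\,g(w)\mathbf 1\{y\le-c_0\}\big].\]
Taking expectations,
\[\E\varphi(w+\zeta_l)-\varphi(w)\le\varphi'(w)\big[m^{-1/2}+\lambda'w^{1-p}-\tfrac12c_0^3\,g(w)\big].\]
Because $p-1>1+\nu$, this is nonpositive for all $w\ge w_0$, where $w_0$ is a constant. Thus $\varphi(w_0+X_{\min\{k,\tau\}})$ is a nonnegative supermartingale. Since $e^{-C_1}\min\{w,\sqrt m\}\le\varphi(w)\le ew$ for $w\ge0$, the first bound in \eqref{eq:surv} follows.

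Both $\mathbf 1\{\tau>k\}$ and $\min\{(X_k)_+,\sqrt m\}$ are nondecreasing functions of the independent steps, so they are positively correlated by Harris's inequality. By Lyapunov's central limit theorem, the second has mean at least $c\sqrt k$ for $k\ge C$. This gives the second bound, which is trivial for smaller $k$.

\paragraph{A local bound.}
Next we find numbers $q_k$ with $\sum_{k=0}^{m-1}q_k\le C$ such that
\begin{equation}\label{eq:localbd}
\P(\mathcal A)\le y^2q_k\quad\text{for all }y\ge1,\qquad\text{where }\mathcal A=\{\tau>k,\ X_k\le y\}.
\end{equation}
Take $q_k=1$ for $k<12$. For $k\ge12$ we use a standard device of fluctuation theory: split the first $k$ steps into three consecutive groups of size at least $k/4$, and reverse time in the last one. On $\mathcal A$, the following three things happen.
\begin{itemize}
\item[(1)] The walk from $x$ stays positive through the first group. By \eqref{eq:surv}, this has probability at most $C(1+x)/\sqrt k$.
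\item[(2)] The sum of all $k$ steps lies in $(-x,y-x]$. Conditionally on any two of the groups, this has probability at most $Cy/\sqrt k$, by the Kolmogorov--Rogozin concentration inequality \citep{petrov} applied to the remaining group.
\item[(3)] The reversed walk $y-\zeta_k-\zeta_{k-1}-\cdots$ stays positive through the third group. By \eqref{eq:surv}, this has probability at most $Cy/\sqrt k$.
\end{itemize}
By independence,
\begin{equation}\label{eq:late}
\P(\mathcal A)\le Cy^2(1+x)\,k^{-3/2}.
\end{equation}

If $y\le x/2$, then on $\mathcal A$ one of the groups also has sum at most $-x/6$. For the first or second group this has probability at most $C\sqrt k/x$, by Markov's inequality. Combining it with (2) and (3) gives the bound $Cy^2/(x\sqrt k)$. If it is the third group, then the reversed walk stays positive and ends above $x/6$. By \eqref{eq:surv}, this has probability at most $Cy/\min\{x,\sqrt m\}$, and we combine it with (2). With $\bar x=\min\{1+x,\sqrt m\}$, we obtain
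\begin{equation}\label{eq:early}
\P(\mathcal A)\le Cy^2/(\bar x\sqrt k).
\end{equation}
If $y>x/2$ and $k\le\bar x^2$, then $\bar x\sqrt k\le9y^2$, so \eqref{eq:early} holds trivially.

We use \eqref{eq:early} for $k\le\bar x^2$, and \eqref{eq:late} for $\bar x^2<k<m$, in which case $\bar x=1+x$. That is, $q_k=C/(\bar x\sqrt k)$ in the first range and $q_k=C\bar x\,k^{-3/2}$ in the second. These have a bounded sum, which proves \eqref{eq:localbd}.

\paragraph{Conclusion.}
By \eqref{eq:localbd}, for all $y>0$,
\[\P\{\tau>k,\ X_k\le y\}\le\min\{1,(1+y)^2q_k\}\le(1+y)^{p-1}q_k^{(p-1)/2}.\]
Since $\zeta_{k+1}$ is independent of the past,
\begin{align*}
\E[(|X_\tau|-B)_+;\,\tau\le m]&\le\sum_{k<m}\E\big[(|\zeta_{k+1}|-B-X_k)_+;\,\tau>k\big]\\
&=\sum_{k<m}\int_0^\infty\P\{\tau>k,\ X_k\le y\}\,\P\{|\zeta_{k+1}|>y+B\}\,dy\\
&\le\max_l\E\big[(1+|\zeta_l|)^p;\,|\zeta_l|>B\big]\sum_{k<m}q_k^{(p-1)/2}.
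\end{align*}
By H\"older's inequality, the last sum is at most $Cm^{(3-p)/2}$.\qed

\end{document}
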